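\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the desingularization of vortices]{A short proof of the desingularization of vortices for 2D steady Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Wang and Zhan constructed steady Euler flows in a bounded planar domain which have a prescribed profile function, maximize the kinetic energy among their rearrangements, and concentrate at a global minimum point of the Robin function. We give a short and elementary proof of their theorem, in which the vorticity is never truncated. One pointwise bound for the stream function, obtained from Young's inequality, leads to the existence of a maximizer, the size of the Lagrange multiplier and the diameter of the vortex core. The same argument yields their flows with several vortices near an isolated minimum point of the Kirchhoff--Routh function.
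\end{abstract}

\maketitle

\section{Introduction and main results}

Let $D\subset\mathbb R^2$ be a smooth, bounded, simply connected domain. An ideal fluid filling $D$ moves according to the Euler system
\[
\begin{cases}
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\quad \nabla\cdot\mathbf v=0&\text{in }D,\\
\mathbf v\cdot\mathbf n=0&\text{on }\partial D.
\end{cases}
\]
The flow transports its vorticity $\omega=\partial_1v^2-\partial_2v^1$, and $\mathbf v=\nabla^\perp\G\omega$, where $\nabla^\perp=(\partial_2,-\partial_1)$,
\[
\G\omega(x)=\int_DG(x,y)\omega(y)\,dy,\qquad G(x,y)=\frac1{2\pi}\ln\frac1{|x-y|}-h(x,y),
\]
and $G$ is the Dirichlet Green function of $-\Delta$ in $D$. The evolution preserves the kinetic energy
\[
E(\omega)=\frac12\int_D\omega\,\G\omega\,dx=\frac12\int_D|\nabla\G\omega|^2dx.
\]
It also preserves the rearrangement class $\mathcal R(\omega)$, which consists of the functions on $D$ having the same distribution function as $\omega$.

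When the vorticity is concentrated at points $x_1,\dots,x_k$ with nonzero circulations $\kappa_1,\dots,\kappa_k$, the motion formally reduces to a Hamiltonian system governed by the Kirchhoff--Routh function
\[
\mathcal W_k(x_1,\dots,x_k)=-\sum_{i\ne j}\kappa_i\kappa_jG(x_i,x_j)+\sum_{i=1}^k\kappa_i^2H(x_i).
\]
Here $H(x)=h(x,x)$ is the Robin function. To desingularize an equilibrium of this system is to approximate it by steady flows in the following sense.

\begin{definition}\label{weak}
A function $\omega\in L^\infty(D)$ is a \emph{steady solution} if
\[
\int_D\omega\,\nabla^\perp\G\omega\cdot\nabla\phi\,dx=0\qquad\text{for all }\phi\in C_c^\infty(D).
\]
\end{definition}

There are two classical approaches. The vorticity method goes back to Arnold \cite{A} and consists in maximizing $E$ under constraints on $\omega$. With it Turkington \cite{T} obtained concentrated vortex patches, and Burton \cite{B1} and Elcrat--Miller \cite{EM} obtained flows with a prescribed rearrangement. Energy maximality is the starting point for nonlinear stability; see Burton \cite{B2} and Wang \cite{W}. The stream function method instead solves a semilinear elliptic equation with a prescribed nonlinearity, the profile function. It was carried out for powers by Smets--Van Schaftingen \cite{SV} and Cao--Liu--Wei \cite{CLW}, and for patches by Cao--Peng--Yan \cite{CPY}.

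Cao, Wang and Zhan \cite{CWZ} obtained energy maximality and a prescribed profile function at the same time. They consider functions $f:\mathbb R\to\mathbb R$ with the following properties, where $\Phi(s)=\int_0^sf(r)\,dr$.
\begin{itemize}
\item[(H1)] $f$ is continuous, vanishes on $(-\infty,0]$ and increases strictly on $[0,+\infty)$.
\item[(H2)] For some $\delta_0\in(0,1)$ one has $\Phi(s)\le\delta_0sf(s)$ for all $s\ge0$.
\item[(H3)] $f(s)e^{-\tau s}\to0$ as $s\to+\infty$, for every $\tau>0$.
\end{itemize}
The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem 1.2]{CWZ}, which we state together with the bound on the core that comes with it.

\begin{theorem}\label{single}
Assume (H1)--(H3) and let $\kappa>0$. For every sufficiently small $\ep>0$ there are a steady solution $\omega^\ep$ and a number $\mu^\ep$ such that
\begin{equation}\label{form}
\omega^\ep=\frac1{\ep^2}f(\G\omega^\ep-\mu^\ep),\qquad\int_D\omega^\ep dx=\kappa,
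\end{equation}
and $\omega^\ep$ maximizes $E$ over $\mathcal R(\omega^\ep)$. As $\ep\to0^+$,
\[
\mu^\ep=\frac\kappa{2\pi}\ln\frac1\ep+O(1),\qquad\diam(\supp\omega^\ep)=O(\ep),
\]
and $\supp\omega^\ep\subset B_{o(1)}(\bar x^\ep)$, where $\bar x^\ep\in D$ is a global minimum point of $H$.
\end{theorem}

\begin{remark}\label{sequence}
If $H$ has only one global minimum point, as it does in a convex domain \cite{CF}, then $\bar x^\ep$ is independent of $\ep$. In general, every sequence $\ep_j\to0$ has a subsequence along which $\supp\omega^\ep\subset B_{o(1)}(\bar x)$ for one global minimum point $\bar x$. This is the sense in which the theorem is proved in \cite{CWZ}: the statement there displays a single point $\bar x$, and the sequence is fixed just before \cite[Lemma 2.10]{CWZ}. When $H$ has several global minimum points, neither that proof nor ours shows that the global maximizers select one of them without passing to a subsequence. See Remark \ref{whole} for convergence of a whole family to a prescribed point.
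\end{remark}

The proof in \cite{CWZ} maximizes
\[
\E(\omega)=E(\omega)-\F(\omega),\qquad\F(\omega)=\frac1{\ep^2}\int_DF(\ep^2\omega)\,dx,\qquad F(t)=\int_0^tf^{-1}(r)\,dr,
\]
under an artificial constraint $\omega\le\Lambda\ep^{-2}$. The bathtub principle then gives an equation with an additional patch term. Much of the work goes into removing this term, by a Sobolev estimate on the patch and by following the dependence of each bound on $\Lambda$. A separate concentration lemma controls the core. The same truncation appears in later work on vortex rings and helical vortices, for example \cite{CZ,QW}.

We keep the functional and drop the constraint. Young's inequality, applied at the scale $\ep$, bounds $\G\omega$ pointwise in terms of $\F(\omega)$ for \emph{every} nonnegative bounded $\omega$ of circulation $\kappa$ (Lemma \ref{key}). The bound has the exact leading term, and it retains a term that measures how much vorticity lies far from the point considered. The multiplier and the diameter of the core can then be read off from one chain of inequalities. Existence and \eqref{form} both follow from the fact that replacing $\omega$ by $\ep^{-2}f(\G\omega-\mu)$ does not decrease $\E$. Apart from standard properties of $G$, we need only Young's inequality and the Arzel\`a--Ascoli theorem.

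Several ingredients are borrowed. The functional $\E$ and the use of (H2) to estimate $\mu^\ep$ are taken from \cite{CWZ}; functionals of this dual type go back to Berestycki--Brezis \cite{BB}. The replacement step is an iteration of the kind used by Eydeland--Turkington \cite{ET}. Comparing with a disc, comparing two points of the core, and locating the core by comparison of energies are ideas from Turkington \cite{T} and \cite{CWZ}. Convexity inequalities for the logarithmic kernel are familiar from the mean field equation \cite{BM,CLMP}, and untruncated free energies in the whole plane were studied in \cite{CCV,GS}. Our contribution is the observation that Lemma \ref{key} makes both the truncation and the concentration lemma unnecessary.

The argument also gives the result on several vortices, \cite[Theorem 1.5]{CWZ}. Let $(\bar x_1,\dots,\bar x_k)$ be an isolated local minimum point of $\mathcal W_k$. Put $\sigma_i=\sgn\kappa_i$ and $B_i=B_{r_0}(\bar x_i)$. Here $r_0$ is so small that the closed discs $\overline{B_i}$ are disjoint and lie in $D$, and that $\mathcal W_k$ has no other minimum point on $\overline{B_1}\times\dots\times\overline{B_k}$.

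\begin{theorem}\label{multiple}
Let $f_1,\dots,f_k$ satisfy (H1)--(H3). For every sufficiently small $\ep>0$ there is a steady solution $\omega^\ep=\sum_{i=1}^k\omega_i^\ep$ with
\[
\omega_i^\ep=\frac{\sigma_i}{\ep^2}\chi_{B_i}f_i(\sigma_i\G\omega^\ep-\mu_i^\ep),\qquad\int_D\omega_i^\ep dx=\kappa_i.
\]
As $\ep\to0^+$, we have $\mu_i^\ep=\frac{|\kappa_i|}{2\pi}\ln\frac1\ep+O(1)$ and $\supp\omega_i^\ep\subset B_{o(1)}(\bar x_i)$.
\end{theorem}

Section 2 contains the complete proof of Theorem \ref{single}. Section 3 adapts it to Theorem \ref{multiple}.

\section{Proof of Theorem \ref{single}}

We write $L_\ep=\frac1{2\pi}\ln\frac1\ep$ and $\ln^+=\max\{\ln,0\}$. Constants $C$ depend only on $D$, $f$ and $\kappa$. Functions on $D$ are extended by zero when they are translated.

We use the standard estimate $\|\G\omega\|_{C^1(\overline D)}\le C\|\omega\|_{L^\infty(D)}$, the continuity of $h$ on $D\times D$, and two consequences of the maximum principle:
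\begin{gather}
0\le G(x,y)\le\frac1{2\pi}\ln\frac{\diam D}{|x-y|},\label{green}\\
h(x,y)\to+\infty\quad\text{as }x,y\to p\in\partial D.\label{boundary}
\end{gather}
To see \eqref{boundary}, note that if $|x-p|<\delta$, then $h(x,\cdot)$ lies above the harmonic function with boundary values $-\frac1{2\pi}\ln(\delta+|\cdot-p|)$. That function is continuous on $\overline D$ and equals $\frac1{2\pi}\ln\frac1\delta$ at $p$, and $\delta$ is arbitrary. In particular, the set $\mathcal M$ of global minimum points of $H$ is a nonempty compact subset of $D$.

By (H2), $f$ is unbounded, since otherwise $\Phi(s)/(sf(s))\to1$ as $s\to+\infty$. So $F$ is defined and nonnegative on $[0,+\infty)$, and Young's inequality reads
\begin{equation}\label{young}
st\le F(t)+\Phi(s)\quad(s\in\mathbb R,\ t\ge0),\qquad\text{with equality if }t=f(s).
\end{equation}

\subsection{Variational problem}
We maximize $\E$ over
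\[
\A=\Big\{\omega\in L^\infty(D)\ \Big|\ \omega\ge0,\ \int_D\omega\,dx=\kappa\Big\}.
\]
For $\omega\in\A$ set
\[
T_\omega(x)=\frac1{2\pi}\int_D\ln^+\frac{|x-y|}\ep\,\omega(y)\,dy\ge0.
\]

\begin{lemma}\label{key}
For all $\ep>0$, $\omega\in\A$ and $x\in D$,
\begin{equation}\label{point}
\kappa\big(\G\omega(x)+T_\omega(x)\big)\le\kappa^2L_\ep+\F(\omega)+C.
\end{equation}
Consequently,
\begin{equation}\label{coercive}
2\E(\omega)+\F(\omega)\le\kappa^2L_\ep+C.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{green},
\[
G(x,y)+\frac1{2\pi}\ln^+\frac{|x-y|}\ep\le L_\ep+\frac1{2\pi}\ln^+\frac\ep{|x-y|}+C.
\]
Multiply by $\kappa\omega(y)$ and integrate in $y$. To the singular term apply \eqref{young} with $t=\ep^2\omega(y)$, and substitute $y=x+\ep z$:
\[
\int_D\frac\kappa{2\pi}\ln^+\frac\ep{|x-y|}\,\omega(y)\,dy\le\F(\omega)+\int_{|z|<1}\Phi\Big(\frac\kappa{2\pi}\ln\frac1{|z|}\Big)dz.
\]
By (H3) we have $\Phi(s)\le Ce^{2\pi s/\kappa}$, so the last integrand is at most $C/|z|$. This proves \eqref{point}. Integrating \eqref{point} against $\omega/\kappa$ gives $2E(\omega)\le\kappa^2L_\ep+\F(\omega)+C$, which is \eqref{coercive}.
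\end{proof}

\begin{lemma}\label{exist}
For each $\ep>0$, $\E$ has a maximizer in $\A$. Every maximizer $\omega^\ep$ satisfies \eqref{form} for some $\mu^\ep\in\mathbb R$.
\end{lemma}

\begin{proof}
Given $\omega\in\A$, use the intermediate value theorem to choose $\mu$ such that
\[
\hat\omega:=\ep^{-2}f(\G\omega-\mu)\in\A.
\]
Apply \eqref{young} with $s=\G\omega-\mu$, once with $t=\ep^2\omega$ and once, as an equality, with $t=\ep^2\hat\omega$. Subtract and integrate. Since $\omega$ and $\hat\omega$ have the same integral, $\mu$ drops out, and
\[
\int_D(\hat\omega-\omega)\G\omega\,dx\ge\F(\hat\omega)-\F(\omega).
\]
The left side equals $E(\hat\omega)-E(\omega)-E(\hat\omega-\omega)$. Hence
\begin{equation}\label{ascent}
\E(\hat\omega)\ge\E(\omega)+E(\hat\omega-\omega).
\end{equation}
As $E(w)>0$ for $w\ne0$, every maximizer satisfies $\omega=\hat\omega$, which is \eqref{form}.

Now let $(\omega_n)$ be a maximizing sequence, with corresponding $\mu_n$ and $\hat\omega_n$. By \eqref{coercive}, $\sup_\A\E$ is finite and $\F(\omega_n)$ is bounded. By \eqref{point}, the nonnegative functions $\G\omega_n$ are uniformly bounded. Since $f(\G\omega_n-\mu_n)$ has mean value $\kappa\ep^2/|D|$, the function $\G\omega_n-\mu_n$ takes the value $f^{-1}(\kappa\ep^2/|D|)$ somewhere, so $\mu_n$ is bounded too. Thus $(\hat\omega_n)$ is bounded in $L^\infty(D)$, and it is maximizing by \eqref{ascent}.

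We may therefore assume from the start that $(\omega_n)$ is bounded in $L^\infty(D)$. Then $\G\omega_n$ is bounded in $C^1(\overline D)$, and a subsequence of $\G\omega_n-\mu_n$ converges uniformly. Along it the maximizing sequence $(\hat\omega_n)$ converges uniformly, and its limit is a maximizer.
\end{proof}

\subsection{Limiting behavior}
From now on $\ep$ is small, $\omega^\ep$ is any maximizer, and
\[
\Omega^\ep=\{x\in D\mid\G\omega^\ep(x)>\mu^\ep\}.
\]
By \eqref{form}, $\supp\omega^\ep$ is the closure of $\Omega^\ep$. We also fix a point $x_0\in\mathcal M$.

\begin{lemma}\label{size}
We have $|\mu^\ep-\kappa L_\ep|\le C$ and $\diam\Omega^\ep\le C\ep$.
\end{lemma}

\begin{proof}
Let $w\in\A$ be equal to $\ep^{-2}$ on the disc of area $\kappa\ep^2$ centered at $x_0$, and to zero elsewhere. Then $\F(w)=\kappa F(1)$, and $G(x,y)\ge L_\ep-C$ for $x,y$ in the disc. Hence $2\E(\omega^\ep)\ge2\E(w)\ge\kappa^2L_\ep-C$. Together with \eqref{coercive} and $E\ge\E$, this gives
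\begin{equation}\label{energy}
\F(\omega^\ep)\le C,\qquad2E(\omega^\ep)\ge\kappa^2L_\ep-C.
\end{equation}
By (H2) and the equality in \eqref{young}, $(1-\delta_0)sf(s)\le F(f(s))$ for all $s$. So \eqref{form} implies
\begin{equation}\label{multiplier}
2E(\omega^\ep)-\kappa\mu^\ep=\int_D\omega^\ep(\G\omega^\ep-\mu^\ep)\,dx\le\frac{\F(\omega^\ep)}{1-\delta_0}\le C.
\end{equation}
For $x\in\Omega^\ep$, we now obtain from \eqref{energy}, \eqref{multiplier} and \eqref{point} that
\begin{equation}\label{chain}
\kappa L_\ep-C\le\mu^\ep<\G\omega^\ep(x)\le\kappa L_\ep+C-T_{\omega^\ep}(x).
\end{equation}
This proves the estimate for $\mu^\ep$, and shows that $T_{\omega^\ep}\le C$ on $\Omega^\ep$. If $x,x'\in\Omega^\ep$, every point $y$ is at distance at least $|x-x'|/2$ from one of them. Therefore
\begin{equation}\label{two}
\frac\kappa{2\pi}\ln^+\frac{|x-x'|}{2\ep}\le T_{\omega^\ep}(x)+T_{\omega^\ep}(x')\le C,
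\end{equation}
and so $|x-x'|\le C\ep$.
\end{proof}

\begin{lemma}\label{location}
For any choice of $x^\ep\in\Omega^\ep$, we have $\dist(x^\ep,\mathcal M)\to0$ as $\ep\to0^+$.
\end{lemma}

\begin{proof}
Suppose that $x^\ep\to x^*\in\overline D$ along a sequence. By Lemma \ref{size}, the translate $\tilde\omega^\ep=\omega^\ep(\cdot+x^\ep-x_0)$ is supported within distance $C\ep$ of $x_0$, so it belongs to $\A$. Translation changes neither $\F$ nor the logarithmic part of $E$. Thus $\E(\omega^\ep)\ge\E(\tilde\omega^\ep)$ means that
\[
\int_D\int_Dh(x,y)\omega^\ep(x)\omega^\ep(y)\,dxdy\le\int_D\int_Dh(x,y)\tilde\omega^\ep(x)\tilde\omega^\ep(y)\,dxdy.
\]
The right side tends to $\kappa^2H(x_0)$. The left side tends to $\kappa^2H(x^*)$ if $x^*\in D$, and to $+\infty$ if $x^*\in\partial D$, by \eqref{boundary}. Hence $x^*\in\mathcal M$.
\end{proof}

\subsection{Proof of Theorem \ref{single}}
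Take a maximizer $\omega^\ep$. Lemma \ref{exist} gives \eqref{form}. Lemmas \ref{size} and \ref{location} give the asymptotic assertions, with $\bar x^\ep$ a point of $\mathcal M$ nearest to $x^\ep$. The class $\mathcal R(\omega^\ep)$ lies in $\A$ and $\F$ is constant on it, so $\omega^\ep$ maximizes $E$ over this class. Finally,
\[
\omega^\ep\nabla^\perp\G\omega^\ep=\ep^{-2}\nabla^\perp\big[\Phi(\G\omega^\ep-\mu^\ep)\big].
\]
The function in brackets is $C^1$, so this field is divergence free in the sense of distributions. That is, $\omega^\ep$ is a steady solution.\qed

\begin{remark}
The hypotheses can be weakened: besides (H1), it suffices that $f$ is unbounded and that $f(s)\le Ce^{\tau s}$ for one $\tau\in(0,8\pi/\kappa)$.

Indeed, choose $\theta\in(\kappa\tau/4\pi,2)$ and use $st\le\theta F(t)+\theta\Phi(s/\theta)$ in Lemma \ref{key}. The integral in $z$ still converges. So \eqref{point} holds with $\theta\F$ in place of $\F$, and \eqref{coercive} holds with $(2-\theta)\F$, which is enough.

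It remains to obtain the bound in \eqref{multiplier} without (H2). Put $m=\max\G\omega^\ep$ and $\zeta=\ep^2\omega^\ep$. By \eqref{point} and \eqref{energy},
\[
\int_{\Omega^\ep}\Big[(m-\G\omega^\ep)+\frac{F(\zeta)}\zeta\Big]\omega^\ep dx=\kappa m-2E(\omega^\ep)+\F(\omega^\ep)\le C.
\]
Both terms in the brackets are nonnegative, so both are at most $C$ at some $x\in\Omega^\ep$. Since $F(t)/t\to+\infty$ as $t\to+\infty$, we get $\G\omega^\ep(x)-\mu^\ep=f^{-1}(\zeta(x))\le C$. Hence $\kappa\mu^\ep\ge\kappa m-C\ge2E(\omega^\ep)-C$.
\end{remark}

\section{Proof of Theorem \ref{multiple}}

Constants may now depend on all the data of Theorem \ref{multiple}. We denote by $\Phi_i$ and $\F_i$ the objects associated with $f_i$, and put $K=\sum_i\kappa_i^2$.

\subsection{Variational problem}
Let $\A^*$ be the set of functions $\omega=\sum_i\sigma_i\rho_i$, where $\rho_i\in L^\infty(D)$ is nonnegative, vanishes outside $B_i$ and has integral $|\kappa_i|$. On $\A^*$ define
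\[
\F^*(\omega)=\sum_i\F_i(\rho_i),\qquad\E^*=E-\F^*,\qquad e_i(\omega)=\int_D\rho_i\,\sigma_i\G\omega\,dx.
\]
Note that $\sum_ie_i=2E$. Since $G$ is bounded on $B_i\times B_j$ for $i\ne j$, we have $|\sigma_i\G\omega-\G\rho_i|\le C$ on $B_i$. Lemma \ref{key}, applied to $\rho_i$, therefore gives
\begin{equation}\label{point*}
-C\le|\kappa_i|\,\sigma_i\G\omega\le\kappa_i^2L_\ep+\F_i(\rho_i)+C-|\kappa_i|T_{\rho_i}\quad\text{on }B_i.
\end{equation}
Integrating against $\rho_i/|\kappa_i|$, and then summing over $i$, we get
\begin{equation}\label{coercive*}
e_i(\omega)\le\kappa_i^2L_\ep+\F_i(\rho_i)+C,\qquad2\E^*(\omega)+\F^*(\omega)\le KL_\ep+C.
\end{equation}

\begin{lemma}\label{exist*}
For each $\ep>0$, $\E^*$ has a maximizer $\omega^\ep=\sum_i\sigma_i\rho_i^\ep$ in $\A^*$, and there are numbers $\mu_i^\ep$ such that
\[
\rho_i^\ep=\ep^{-2}\chi_{B_i}f_i(\sigma_i\G\omega^\ep-\mu_i^\ep).
\]
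\end{lemma}

\begin{proof}
For $\omega\in\A^*$ let $\hat\rho_i=\ep^{-2}\chi_{B_i}f_i(\sigma_i\G\omega-\mu_i)$, with $\mu_i$ chosen so that $\hat\omega=\sum_i\sigma_i\hat\rho_i\in\A^*$. As in Lemma \ref{exist}, Young's inequality on $B_i$ gives
\[
\int_D(\hat\rho_i-\rho_i)\sigma_i\G\omega\,dx\ge\F_i(\hat\rho_i)-\F_i(\rho_i).
\]
Summing, we find $\E^*(\hat\omega)\ge\E^*(\omega)+E(\hat\omega-\omega)$. So a maximizer satisfies $\omega=\hat\omega$.

Along a maximizing sequence, $\G\omega_n$ is uniformly bounded on each $B_i$ by \eqref{coercive*} and \eqref{point*}. The constraints on the integrals then bound the numbers $\mu_{i,n}$. Hence $(\hat\omega_n)$ is a maximizing sequence bounded in $L^\infty(D)$. Starting again from this sequence, the Arzel\`a--Ascoli theorem gives a uniformly convergent maximizing sequence, exactly as in Lemma \ref{exist}.
\end{proof}

\subsection{Limiting behavior and proof of Theorem \ref{multiple}}
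Let $\ep$ be small and put $\Omega_i^\ep=\{x\in B_i\mid\sigma_i\G\omega^\ep(x)>\mu_i^\ep\}$.

\begin{lemma}\label{size*}
For each $i$ we have $\big|\mu_i^\ep-|\kappa_i|L_\ep\big|\le C$ and $\Omega_i^\ep\subset B_{o(1)}(\bar x_i)$ as $\ep\to0^+$.
\end{lemma}

\begin{proof}
Testing with $\rho_i=\ep^{-2}$ on the disc of area $|\kappa_i|\ep^2$ centered at $\bar x_i$ shows that $2\E^*(\omega^\ep)\ge KL_\ep-C$. Thus $\sum_ie_i(\omega^\ep)\ge KL_\ep-C$, and $\F^*(\omega^\ep)\le C$ by \eqref{coercive*}. Also by \eqref{coercive*}, $e_j(\omega^\ep)\le\kappa_j^2L_\ep+C$ for every $j$. It follows that $e_i(\omega^\ep)\ge\kappa_i^2L_\ep-C$ for every $i$.

As in \eqref{multiplier}, (H2) gives $e_i(\omega^\ep)-|\kappa_i|\mu_i^\ep\le C\F_i(\rho_i^\ep)\le C$. Combining this with \eqref{point*}, we obtain the analogue of \eqref{chain}:
\[
|\kappa_i|L_\ep-C\le\mu_i^\ep<\sigma_i\G\omega^\ep(x)\le|\kappa_i|L_\ep+C-T_{\rho_i^\ep}(x),\qquad x\in\Omega_i^\ep.
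\]
This proves the estimate for $\mu_i^\ep$, and $\diam\Omega_i^\ep\le C\ep$ follows as in \eqref{two}.

Choose $x_i^\ep\in\Omega_i^\ep$, and suppose that $x_i^\ep\to x_i^*\in\overline{B_i}$ for all $i$ along a sequence. Replacing each $\rho_i^\ep$ by $\rho_i^\ep(\cdot+x_i^\ep-\bar x_i)$ produces an element of $\A^*$. The only part of $2\E^*(\omega^\ep)$ that changes is
\[
\sum_{i\ne j}\sigma_i\sigma_j\int_D\int_DG(x,y)\rho_i^\ep(x)\rho_j^\ep(y)\,dxdy-\sum_i\int_D\int_Dh(x,y)\rho_i^\ep(x)\rho_i^\ep(y)\,dxdy.
\]
This expression tends to $-\mathcal W_k(x_1^*,\dots,x_k^*)$, while its translated version tends to $-\mathcal W_k(\bar x_1,\dots,\bar x_k)$. By maximality, $\mathcal W_k(x_1^*,\dots,x_k^*)\le\mathcal W_k(\bar x_1,\dots,\bar x_k)$. The choice of $r_0$ forces $x_i^*=\bar x_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multiple}]
Put $\omega_i^\ep=\sigma_i\rho_i^\ep$. In view of Lemmas \ref{exist*} and \ref{size*}, it remains to check that $\omega^\ep$ is steady. For small $\ep$, the function $\Phi_i(\sigma_i\G\omega^\ep-\mu_i^\ep)$ vanishes in $B_i$ near $\partial B_i$. Hence
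\[
Q=\ep^{-2}\sum_i\chi_{B_i}\Phi_i(\sigma_i\G\omega^\ep-\mu_i^\ep)
\]
belongs to $C^1(D)$, and $\omega^\ep\nabla^\perp\G\omega^\ep=\nabla^\perp Q$ is divergence free.
\end{proof}

\begin{remark}\label{whole}
Theorem \ref{multiple} with $k=1$ applies to every $\bar x\in\mathcal M$. It yields a family whose supports shrink to $\bar x$ without passing to a subsequence. This family has all the other properties in Theorem \ref{single}, except that $E$ is maximized only among the rearrangements vanishing outside $B_{r_0}(\bar x)$.

For this one needs the classical fact that the points of $\mathcal M$ are isolated, whose proof we recall. If $g$ maps $D$ conformally onto the unit disc, then $H=\frac1{2\pi}\ln\frac{|g'|}{1-|g|^2}$, so $H$ is real analytic and $\Delta H>0$. Near a point of $\mathcal M$, some $\partial_i^2H$ is positive. Locally, $\mathcal M$ therefore lies on the analytic arc $\{\partial_iH=0\}$, and it either fills the arc or reduces to that point. So the non-isolated points of $\mathcal M$ form a compact one-dimensional manifold without boundary. If it were nonempty, it would contain a Jordan curve. The interior of that curve lies in $D$, and there $H<\min_DH$ by the strong maximum principle, which is absurd.
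\end{remark}

\end{document}
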